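# The complexity of degenerations of finite dimensional representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deciding whether one finite dimensional module degenerates to another is shown to be polynomially equivalent to deciding whether a point lies in the closure of the image of an arbitrary polynomial map. In particular, the problem is NP-hard and contains the degeneration problems for tensors and for algebras. The full difficulty is already present among the top-stable degenerations of local modules, and among the layer-stable degenerations over each individual wild algebra. It persists for modules known to be related in the Hom-order. Moreover, the problem is NP-hard over a tame algebra with four simple modules.

## 1. Introduction

Fix an algebraically closed field $K$ and a finite dimensional $K$-algebra $\Lambda$ with radical $J$. A module $M$ *degenerates* to $N$, written $M\le_{\deg}N$, if $N$ lies in the closure of the orbit of $M$ in the variety of module structures. Much of the work on this order is driven by one question: how can one tell whether $M\le_{\deg}N$?

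Riedtmann [16] and Zwara [20] characterized the order by exact sequences, but these involve an auxiliary module that has to be found. A numerical necessary condition is provided by the Hom-order: $M\le_{\hom}N$ if $\dim\operatorname{Hom}(M,X)\le\dim\operatorname{Hom}(N,X)$ for all $X$. This condition is sufficient for algebras of finite type [19] and for tame quivers [2], but not in general (see Carlson's example in [16], and also [8]).

Huisgen-Zimmermann [15] singled out two portions of the order as more accessible. These are the *top-stable* degenerations, which preserve $M/JM$, and the *layer-stable* ones, which preserve the radical layering $\mathbb S(M)=(J^lM/J^{l+1}M)_{l\ge0}$. The most favorable case is that of a *local* module, meaning a module with simple top. There, a single dimension count decides existence and uniqueness of a proper top-stable degeneration, and the maximal top-stable degenerations have a fine moduli space [15, Theorem 4.4]. We show that this case contains all the others.

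Our yardstick is the following problem.

> **Closure problem.** Given a point $y\in K^m$ and a straight-line program computing a polynomial map $\Phi:K^n\to K^m$, decide whether $y\in\overline{\Phi(K^n)}$.

Guo, Saxena and Sinhababu [13] studied it under the name *approximate polynomial satisfiability*. They showed that it is NP-hard and lies in PSPACE. Border rank of tensors, and degeneration of associative or Lie algebras, are special cases. We call a problem *complete* if it and the closure problem reduce to each other in polynomial time (see Section 2).

**Theorem A. Top-stable degenerations of local modules.** *Suppose $\Phi:K^n\to K^m$ is computed by a program of size $s$. In time polynomial in $s$, one can write down*

- *an algebra $\Gamma$ with two simple modules and radical cube zero,*
- *a local $\Gamma$-module $M$ of dimension $O(s)$, and*
- *local $\Gamma$-modules $N_y$, $y\in K^m$, with the same top and dimension as $M$, whose matrices are affine-linear in $y$,*

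*such that the following hold.*

1. *$M\le_{\deg}N_y$ if and only if $y\in\overline{\Phi(K^n)}$.*
2. *The $N_y$ are pairwise non-isomorphic, and none has a proper top-stable degeneration.*
3. *$M\le_{\hom}N_y$ for every $y\in K^m$.*

*Consequently, the degeneration problem for modules is complete. So is its restriction to Hom-related local modules with equal tops and Loewy length at most three, and so is the orbit closure containment problem for pairs of matrices under simultaneous conjugation.*

In Theorem A the algebra is part of the input. For a fixed algebra $\Lambda$, let $\operatorname{Deg}(\Lambda)$ be the problem of deciding $M\le_{\deg}N$ for $\Lambda$-modules given by matrices. If $\Lambda$ has finite type, [19] reduces $\operatorname{Deg}(\Lambda)$ to a fixed number of rank computations.

**Theorem B. Degenerations over a fixed algebra.**

1. *If $\Lambda$ is any wild algebra, then $\operatorname{Deg}(\Lambda)$ is complete, and in particular NP-hard. It remains complete when restricted to pairs with $\mathbb S(M)=\mathbb S(N)$ and $M\le_{\hom}N$.*
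2. *If $\Lambda$ is wild, there are a constant $c>0$ and $\Lambda$-modules of arbitrarily large dimension $d$ whose orbit closures cannot be cut out, even as sets, by polynomials of degree less than $2^{c\sqrt d}$.*
3. *If $\operatorname{char}K=0$, there is a tame algebra $\Lambda$ with four simple modules for which $\operatorname{Deg}(\Lambda)$ is NP-hard. This holds even if the modules are given as direct sums of indecomposables.*

Thus the degeneration problem of one wild algebra contains more than those of all other algebras: it contains, for instance, the border rank problem. This sets degeneration apart from the neighboring questions. Isomorphism of modules can be tested in polynomial time [5], and so can intersection of orbit closures of matrix tuples [9], [10].

The closest earlier result known to us is due to Bläser, Ikenmeyer, Lysikov, Pandey and Schreyer [1], who proved NP-hardness of orbit closure containment for $3$-tensors. We know of no published hardness result for degenerations of modules. Derksen, Huisgen-Zimmermann and Weyman [7] realized every projective variety, starting from its equations, as a moduli space of modules without proper top-stable degenerations. Theorem A starts instead from a parametrization, whose image may require equations of exponential degree, and it realizes the variety among the degenerations of a single small module.

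We do not obtain a tame–wild dichotomy. We do not know for which tame algebras $\operatorname{Deg}(\Lambda)$ is solvable in polynomial time, nor whether it lies in NP for all of them.

The proofs have three steps. First, the closure problem is reduced to quadratic maps. Second, the closure of the image of a quadratic map is exhibited as a linear section of an orbit closure, in a chart of one of the Grassmannians used in [15]. Third, a count of parameters carries the construction to any wild algebra. This last step is a tool in the spirit of the controlled embeddings of Han [14] and the hom-controlled functors of Zwara [21]. It factors the radical endomorphisms of a module through a smaller module, a device also used by Chen, Chen, Wen and Xia [6] to study the Auslander–Reiten translate.

Section 2 collects prerequisites, and Section 3 contains general reductions. Section 4 treats local modules and proves Theorem A. Section 5 proves Theorem B.

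## 2. Prerequisites

*General conventions.* Modules are finite dimensional left modules, functors are $K$-linear, and $\hom(M,N)=\dim_K\operatorname{Hom}(M,N)$. A $d$-dimensional module is given by the matrices of a list of algebra generators. These tuples form the affine variety $\mathbf{Mod}_d^\Lambda$, on which $\mathrm{GL}_d$ acts by conjugation.

The algebra $\Lambda$ is *wild* if there is a $\Lambda$-$K\langle x,y\rangle$-bimodule, free of finite rank on the right, whose tensor functor preserves indecomposability and takes non-isomorphic modules to non-isomorphic modules.

**Theorem 2.1** [16], [20]. *$M\le_{\deg}N$ if and only if there is an exact sequence $0\to Z\to Z\oplus M\to N\to0$ for some module $Z$.*

The theorem also applies to finitely generated algebras, since any finitely many modules live over a common finite dimensional quotient. It shows that exact functors preserve degenerations, and that $M\le_{\deg}N$ implies $M\le_{\hom}N$.

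*Background on Grassmannians.* Let $P$ be projective, and let $C,C'\subseteq JP$ be submodules of equal dimension. By [3] and [15, Section 2 and Observation 3.1]:

- $P/C\cong P/C'$ precisely when $C'\in\operatorname{Aut}(P).C$;
- $P/C\le_{\deg}P/C'$ precisely when $C'\in\overline{\operatorname{Aut}(P).C}$.

The closure is taken in the Grassmannian of subspaces of $JP$.

*Background on programs and reductions.* A *straight-line program* is a list of polynomials $g_1,\dots,g_r$. The first $n$ are the variables, and each later one is specified as a constant, or as the sum or product of two earlier ones. A choice of outputs gives a map $\Phi=(g_{o(1)},\dots,g_{o(m)})$. The *size* of the program is $r+m$.

Our reductions between algebraic problems run in polynomial time. Each output scalar is an affine-linear combination of boundedly many input scalars, with coefficients in a fixed finite subset of $K$. In Theorem B(1), this subset depends on $\Lambda$. The reductions are therefore valid when field operations are counted at unit cost. If $K$ is algebraic over its prime field, they are also ordinary many-one reductions for inputs over a suitable fixed finite extension of the prime field.

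We write $R=K[[\tau]]$ and $F=K((\tau))$, and let $|\cdot|$ be a $\tau$-adic absolute value on $F$. We use the standard curve criterion:
$$
y\in\overline{\Phi(K^n)}\iff \Phi(z)\in y+\tau R^m\ \text{ for some } z\in F^n. \tag{2.1}
$$
For the forward implication, close up the graph of $\Phi$ in $\mathbb P^n\times K^m$, and parametrize a branch of a curve that meets the graph and passes through a point over $y$.

Criterion (2.1) also explains NP-hardness of the closure problem. Encode a 3-SAT instance by the polynomials $x_i^2-x_i$ and one product for each clause. Any solution modulo $\tau$ then lies in $R^n$ and reduces to a satisfying assignment.

## 3. General facts about closures and degenerations

**Observation 3.1.** *Let $M,N$ be given by tuples $(x_i),(x_i')$ of $d\times d$ matrices, and put $\Phi(g,g')=\bigl(gg'-1,(gx_ig')_i\bigr)$. Then $M\le_{\deg}N$ if and only if $(0,(x_i')_i)$ lies in the closure of the image of $\Phi$. In that case there is a $\Lambda\otimes R$-module $L$, free over $R$, with $L\otimes_RF\cong M\otimes F$ and $L/\tau L\cong N$.*

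*Proof.* Taking $g'=g^{-1}$ proves necessity. Conversely, choose $g,g'$ over $F$ by (2.1). Then $gg'\equiv1$ modulo $\tau$. Hence $gx_ig^{-1}=gx_ig'(gg')^{-1}$ has entries in $R$ and reduces to $x_i'$. These matrices define $L$, and they place $N$ in the orbit closure of $M$. ∎

So all our degeneration problems reduce to the closure problem. For the opposite direction, we first pass to quadratic maps. The usual device of one new variable for each line of the program does not suffice, because small errors may be multiplied by unbounded intermediate values. We therefore add equations which force the errors to be much smaller than these values are large.

**Proposition 3.2.** *From a program of size $s$ for $\Phi:K^n\to K^m$, one can construct in polynomial time a homogeneous quadratic map $h:V_0\to W$ and an injective affine-linear map $w:K^m\to W$, with $\dim V_0$ and $\dim W$ in $O(s)$, such that*
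$$y\in\overline{\Phi(K^n)}\iff w(y)\in\overline{h(V_0)}.$$

*Proof.* Let $g_1,\dots,g_r$ be the program. Introduce variables $t$, $z_0,\dots,z_r$, $v_1,\dots,v_r$ and $u_1,\dots,u_r$. Let $\Psi$ be the map whose first $m$ components are $v_{o(1)},\dots,v_{o(m)}$, and whose remaining components are:

(i) $t$, $\ tz_0-1$, and $z_i-z_{i-1}^2$ for $1\le i\le r$;

(ii) $tv_i$ and $u_i-z_rv_i$ for $1\le i\le r$;

(iii) for each $i>n$, the polynomial $u_i-cz_r$, or $u_i-u_a-u_b$, or $u_i-u_av_b$, according as $g_i$ is the constant $c$, or $g_a+g_b$, or $g_ag_b$.

All components have degree at most two. We claim that $y$ lies in the closure of the image of $\Phi$ if and only if $(y,0)$ lies in that of $\Psi$.

For necessity it suffices to treat $y=\Phi(x)$ with $x\in K^n$. Set $t=\tau$, $z_i=\tau^{-2^i}$, $v_i=g_i(x)$ and $u_i=z_rv_i$, and apply (2.1).

For sufficiency, choose values in $F$ by (2.1). All expressions (i)–(iii) then have absolute value less than $1$. By (i),
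$$\rho:=|z_0|=|t|^{-1}>1\qquad\text{and}\qquad |z_i|=\rho^{2^i}.$$
Put $\varepsilon=|z_r|^{-1}$. Then $\rho^r\varepsilon<1$. By (ii), $|v_i|<\rho$ and $|u_i/z_r-v_i|<\varepsilon$. Dividing (iii) by $z_r$, we see that $v_i$ differs from $c$, from $v_a+v_b$, or from $v_av_b$, respectively, by at most $\rho\varepsilon$.

Let $\hat v_i=g_i(v_1,\dots,v_n)$. We show by induction that
$$|v_i-\hat v_i|\le\rho^i\varepsilon<1.$$
Only products need comment. For $a,b<i$, the induction hypothesis gives $|\hat v_a|,|\hat v_b|\le\rho$, and therefore $|v_av_b-\hat v_a\hat v_b|\le\rho\cdot\rho^{i-1}\varepsilon$. This completes the induction. It follows that $\Phi(v_1,\dots,v_n)\equiv y$ modulo $\tau$, proving the claim.

Finally, homogenize by setting $h(x_0,x)=\bigl(x_0^2,\ x_0^2\Psi(x/x_0)\bigr)$, and put $w(y)=(1,y,0)$. If $h(x_0,x)\equiv w(y)$ modulo $\tau$, then $x_0^2\equiv1$, so $\Psi(x/x_0)\equiv(y,0)$. For the converse take $x_0=1$. ∎

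Next we pass from modules to pairs of matrices, using a variant of a classical embedding (cf. [4]). Let $\Gamma$ be a finite dimensional algebra with generators $\gamma_1,\dots,\gamma_r$, and put $\gamma_0=0$. For a $\Gamma$-module $M$, let $HM$ be the space $M^{r+1}$ with the two operators
$$
x(m_0,\dots,m_r)=(0,m_0,\dots,m_{r-1}),\qquad y(m_0,\dots,m_r)=(\gamma_im_i+m_{i+1})_{0\le i\le r},
$$
where $m_{r+1}=0$.

A *$3$-Kronecker module* consists of two vector spaces $A,B$ and three linear maps $A\to B$. Sending a space $U$ with operators $x,y$ to $(U,U;1,x,y)$ is an exact, full and faithful functor. In this way we also regard $HM$ as a $3$-Kronecker module.

**Lemma 3.3.** *The functor $H$ is exact, full and faithful. For $\Gamma$-modules $M,N$ of equal dimension, the following are equivalent:*

(i) *$M\le_{\deg}N$.*

(ii) *$HM\le_{\deg}HN$ as pairs of matrices.*

(iii) *There is an exact sequence $0\to Z\to Z\oplus HM\to HN$ of $3$-Kronecker modules.*

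*Proof.* Exactness and faithfulness are clear. Since $\gamma_0=0$, the kernel of $y$ is the initial summand of $M^{r+1}$. A morphism $HM\to HN$ therefore restricts to a linear map $f:M\to N$ on these summands. Commuting with $x$ forces the morphism to equal $f^{\oplus(r+1)}$. Commuting with $y$ then says that $f$ is $\Gamma$-linear.

Theorem 2.1 gives (i)$\Rightarrow$(ii)$\Rightarrow$(iii). Given (iii), apply the left exact functor $\operatorname{Hom}(H\Gamma,-)$. It takes values in $\Gamma$-modules and sends $HM,HN$ to $M,N$. We obtain an exact sequence $0\to Z'\to Z'\oplus M\to N$, whose last map is onto by a count of dimensions. So (i) follows from Theorem 2.1. ∎

The last observation is needed only in Section 5.A. Let an algebraic group act on a variety, and let $\mathcal Z$ be a stable constructible subset. Its *number of parameters* is
$$\mu(\mathcal Z)=\max_j\,(\dim\mathcal Z_j-j),$$
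where $\mathcal Z_j$ is the set of points with $j$-dimensional orbit. For a finite union of stable constructible sets, $\mu$ is the maximum of the values on the pieces.

**Observation 3.4.** *Let $\mathcal Z\ne\varnothing$ and $\mathcal Z'$ be two such sets, for possibly different groups. Suppose $\mathcal R\subseteq\mathcal Z\times\mathcal Z'$ is constructible, is stable under both groups, and projects onto $\mathcal Z$. Then, for some $z'\in\mathcal Z'$, the fibre $\mathcal R_{z'}\subseteq\mathcal Z$ satisfies $\mu(\mathcal R_{z'})\ge\mu(\mathcal Z)-\mu(\mathcal Z')$.*

*Proof.* Choose $j$ with $\dim\mathcal Z_j=\mu(\mathcal Z)+j$. Choose $j'$ such that $\mathcal R'=\mathcal R\cap(\mathcal Z_j\times\mathcal Z'_{j'})$ projects onto a subset of full dimension in $\mathcal Z_j$. The nonempty fibres of this projection contain $j'$-dimensional orbits, so $\dim\mathcal R'\ge\dim\mathcal Z_j+j'$. Hence some fibre of $\mathcal R'\to\mathcal Z'_{j'}$ has dimension at least
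$$\dim\mathcal Z_j+j'-\dim\mathcal Z'_{j'}\ \ge\ j+\mu(\mathcal Z)-\mu(\mathcal Z').$$
This fibre lies in $\mathcal Z_j$, and the assertion follows. ∎

## 4. The local case

### 4.A. The basic theorem for local modules

Let $h:V_0\to W$ be a homogeneous quadratic map. Choose a bilinear map $b_0$ with $b_0(x,x)=h(x)$. It need not be symmetric, so its coefficients can be copied from $h$. Put $V=V_0\oplus K\oplus W$, and define $b:V\times V\to W$ by
$$b\bigl((x,t,w),(x',t',w')\bigr)=b_0(x,x')+tw'-t'w.$$
The added term is alternating, so
$$\{b(u,u)\mid u\in V\}=h(V_0). \tag{4.1}$$
That term serves only to secure the statement about the Hom-order.

Our algebra has the shape of those in [15, Examples 4.8 and 4.10(a)], with loops at a vertex $1$ and arrows from $1$ to a vertex $2$. As a vector space,
$$\Gamma=Ke_1\oplus Ke_2\oplus\Omega\oplus C\oplus Q,$$
where $\Omega$ and $C$ are two copies of $K\oplus V$, and $Q=V\oplus W$. The $e_i$ are orthogonal idempotents with sum $1$. The radical is $J=\Omega\oplus C\oplus Q$, with $\Omega=e_1Je_1$ and $C\oplus Q=e_2Je_1$. All products between the three summands of $J$ vanish, except for
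$$C\times\Omega\to Q,\qquad (c_0,c)\cdot(u_0,u)=\bigl(u_0c-c_0u,\ b(u,c)\bigr).$$
A product of three elements of $J$ is zero under either bracketing. So $\Gamma$ is associative and $J^3=0$.

Let $P=\Gamma e_1$. Every subspace of $C\oplus Q$ is a submodule of $JP$. Write the elements of $C\oplus Q$ as $(c_0,c;v,w')$. For $(t,x,w)\in K\times V\times W$, define
$$D(t,x,w)=\bigl\{\bigl(c_0,\ tv+c_0x;\ v,\ b(x,v)+c_0w\bigr)\ \big|\ c_0\in K,\ v\in V\bigr\}.$$
This subspace has the same dimension as $C$. Set
$$M=P/C,\qquad C_w=D(0,0,w),\qquad N_w=P/C_w.$$
These are local modules with the same top and with dimension $2\dim V_0+3\dim W+4$.

The subspace spanned by $e_1$, by $\Omega$, and by the vectors $(0,c;0,w')$ is a complement to every $C_w$. Relative to a basis of this complement, the matrices of $N_w$ are affine-linear in $w$. Indeed, the only dependence on $w$ is that $(1,0)\in C$ sends $e_1$ to $(0,0;0,-w)$.

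**Theorem 4.1.**

1. *$M\le_{\deg}N_w$ if and only if $w\in\overline{h(V_0)}$.*
2. *The $N_w$ are pairwise non-isomorphic and have no proper top-stable degenerations.*
3. *$M\le_{\hom}N_w$ for all $w\in W$.*

*Proof.* Up to scalars, the automorphisms of $P$ are the right multiplications by $e_1+\omega$, for $\omega=(u_0,u)\in\Omega$.

(1) Consider the Grassmannian of subspaces of $C\oplus Q$ of dimension $\dim C$. Let $\mathcal U$ be the open chart of those subspaces which project isomorphically onto the coordinates $(c_0,v)$. It is the vector space of linear maps expressing $(c,w')$ in terms of $(c_0,v)$. The map $D:K\times V\times W\to\mathcal U$ is linear and injective, and hence is a closed embedding.

The subspace $C(e_1+\omega)$ consists of the vectors $(c_0,c;\,u_0c-c_0u,\,b(u,c))$. If $u_0\neq0$, solving $v=u_0c-c_0u$ for $c$ gives
$$C(e_1+\omega)=D\Bigl(\frac1{u_0},\ \frac{u}{u_0},\ \frac{b(u,u)}{u_0}\Bigr). \tag{4.2}$$
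(The last entry is a Schur complement, as in Higman's linearization trick.) The points (4.2) are dense in the orbit of $C$. Therefore $M\le_{\deg}N_w$ if and only if $(0,0,w)$ lies in the closure of the set of triples occurring in (4.2).

By (4.1) and the existence of square roots in $K$, the third entry of each triple lies in $h(V_0)$. This proves necessity. Conversely, let $x\in V$ and $t\in K^*$. The choice $\omega=(t^{-2},t^{-1}x)$ gives the triple $(t^2,tx,b(x,x))$. Letting $t$ tend to $0$ shows that $M\le_{\deg}N_w$ for all $w\in h(V_0)$. The set of such $w$ is closed, so sufficiency follows.

(2) We have $Q\Omega=0$ and $(1,0)\cdot(u_0,u)=(-u,0)$. Thus $C_w\Omega\subseteq C_w$, and the $\operatorname{Aut}(P)$-orbit of $C_w$ is a single point. Both assertions follow from Section 2.

(3) Put $p=(0,1,0)$ and $q=(0,0,w)$ in $V$. Then
$$b(p,p)=b(q,q)=0,\qquad b(p,q)=w=-b(q,p).$$
We repeat the computation of (1) with matrix coefficients. For $n\times n$ matrices $A,B$ and $t\in K^*$, let
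$$\omega=t^{-2}(1,0)\otimes1+t^{-1}(0,p)\otimes A+t^{-1}(0,q)\otimes B\ \in\ \Omega\otimes M_n(K).$$
Let $\Omega$ act on $P$ by right multiplication, and let matrices act on $K^n$ as usual. Then $1+\omega$ is an automorphism of $P\otimes K^n$. Define linear maps
$$\mathbf x=p\otimes A+q\otimes B:\ K^n\to V\otimes K^n,$$
$$\mathbf b=b(p,-)\otimes A+b(q,-)\otimes B:\ V\otimes K^n\to W\otimes K^n.$$
The image of $C\otimes K^n$ under $1+\omega$ consists of the vectors
$$\bigl(c_0,\ t^2v+t\,\mathbf xc_0;\ v,\ t\,\mathbf bv+\mathbf b\mathbf xc_0\bigr),\qquad c_0\in K^n,\ v\in V\otimes K^n.$$
Here $\mathbf b\mathbf x=w\otimes(AB-BA)$.

Take $A$ to be differentiation on polynomials of degree less than $n$, and $B$ to be multiplication by the variable followed by truncation. Then $AB-BA=\operatorname{diag}(1,\dots,1,1-n)$. Letting $t$ tend to $0$, we obtain
$$M^n\le_{\deg}N_w^{\,n-1}\oplus N_{(1-n)w}.$$
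The last summand is cyclic. Hence, for every module $X$,
$$n\hom(M,X)\le(n-1)\hom(N_w,X)+\dim X.$$
Divide by $n$ and let $n$ tend to infinity. ∎

### 4.B. Proof of Theorem A and examples

*Proof of Theorem A.* Apply Theorem 4.1 to the map $h$ of Proposition 3.2, and put $N_y=N_{w(y)}$. This gives (1)–(3). All structure constants and matrix entries are read off from the coefficients of $h$ and from $w(y)$. So the closure problem reduces to the stated problem on local modules. By Lemma 3.3 it also reduces to the problem for pairs of matrices, here of size $O(s^2)$. Observation 3.1 supplies the reductions in the other direction. ∎

**Example 4.2. Border rank.** Let $\Phi$ send $3r$ vectors in $K^n$ to $\sum_{i\le r}a_i\otimes b_i\otimes c_i$. We obtain one local module $M$ of dimension $O(rn^3)$, and a local module $N_T$ for each tensor $T\in K^n\otimes K^n\otimes K^n$. The tensor $T$ has border rank at most $r$ precisely when $N_T$ is a maximal top-stable degeneration of $M$.

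**Example 4.3. Degenerations of algebras.** Let $m,m'$ be bilinear multiplications on $K^n$, for instance associative or Lie products. Put
$$\Phi(g,g')=\bigl(gg'-1,\ g\circ m\circ(g'\otimes g')\bigr).$$
As in Observation 3.1, $m$ degenerates to $m'$ if and only if $(0,m')$ lies in the closure of the image of $\Phi$. This is therefore a question about top-stable degeneration of local modules whose dimension is polynomial in $n$.

**Example 4.4. Equations of exponential degree.** Repeated squaring computes $\Phi(x)=(x,x^{2^s})$ by a program of size $O(s)$. The modules $N_y$ form an affine plane in the module variety. This plane meets the orbit closure of $M$ in an irreducible curve of degree $2^s$. A polynomial of smaller degree that vanishes on the orbit closure must therefore vanish on the whole plane. So the orbit closure of this $O(s)$-dimensional module cannot be cut out in degrees below $2^s$.

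## 5. Degenerations over a fixed algebra

### 5.A. The basic theorem for wild algebras

Let $X$ be a $\Lambda$-module, and let $\eta_1,\eta_2,\eta_3:\Lambda\to\operatorname{End}_K(X)$ be derivations. For a space $U$ with operators $x,y$, let $EU$ be the space $(X\otimes U)^2$, on which $\lambda\in\Lambda$ acts by
$$
\begin{pmatrix}\lambda\otimes1&\ \eta_1(\lambda)\otimes1+\eta_2(\lambda)\otimes x+\eta_3(\lambda)\otimes y\\ 0&\lambda\otimes1\end{pmatrix}.
$$
Then $E$ is an exact functor, and there is an exact sequence
$$0\to X\otimes U\to EU\to X\otimes U\to0. \tag{5.1}$$

**Theorem 5.1.** *If $\Lambda$ is wild, then $X$ and the $\eta_i$ can be chosen so that the following hold for every finite dimensional algebra $\Gamma$ and all $\Gamma$-modules $M,N$ of equal dimension.*

1. *$M\le_{\deg}N$ if and only if $EHM\le_{\deg}EHN$.*
2. *$\mathbb S(EHM)=\mathbb S(EHN)$.*
3. *If $M\le_{\hom}N$, then $EHM\le_{\hom}EHN$.*

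The choice is made in the next lemma. As usual, $g^*$ and $f_*$ denote pullback and pushout of extensions.

**Lemma 5.2.** *Let $\Lambda$ be wild, and let $Y'$ be any module. There are an indecomposable module $X$, an epimorphism $\pi:X\to Y$ with nonzero kernel, and a three-dimensional subspace $\Xi\subseteq\operatorname{Ext}^1(X,X)$ such that*

(a) *$\operatorname{End}(X)=K\cdot1\oplus\operatorname{Hom}(Y,X)\pi$;*

(b) *$g^*\xi=0$ and $f_*\xi=0$ for all $\xi\in\Xi$, all $g:Y\to X$ and all $f:X\to Y\oplus Y'$.*

*Proof.* Put $\mu_d=\mu(\mathbf{Mod}_d^\Lambda)$, so that $\mu_0=0$. Let $r$ be the rank of a bimodule witnessing wildness. Pairs of $n\times n$ matrices have at least $n^2$ parameters. Relate each pair to the modules isomorphic to its image under the tensor functor. The nonempty fibres over modules are single orbits, so Observation 3.4 gives $\mu_{rn}\ge n^2$. Hence there is a least $d$ with $\mu_d>2d$.

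By the same observation, the direct sums of nonzero modules of dimensions $d_1$ and $d_2$, where $d_1+d_2=d$, have at most $\mu_{d_1}+\mu_{d_2}\le2d$ parameters. Thus the indecomposable modules of dimension $d$ have at least $2d+1$ parameters.

Let $X$ be indecomposable. The non-invertible endomorphisms of $X$ form a nilpotent ideal, so their common kernel is a nonzero submodule. They all factor through the corresponding proper quotient of $X$.

For $e<d$, consider the set of pairs $(X,Y)\in\mathbf{Mod}_d^\Lambda\times\mathbf{Mod}_e^\Lambda$ such that $X$ is indecomposable and all its non-invertible endomorphisms factor through one epimorphism $X\to Y$. This set is constructible by Chevalley's theorem. As $e$ varies, the projections of these sets cover the indecomposables of dimension $d$. So one of the projections has at least $2d+1$ parameters. Since $\mu_e\le2d-2$, Observation 3.4 yields a single module $Y$ whose fibre has at least three parameters. Every $X$ in this fibre satisfies (a).

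Inside the fibre, choose an irreducible locally closed subset $\mathcal Z$, with its reduced structure, such that

- the orbit dimension has a constant value $j$ on $\mathcal Z$,
- $\hom(Y,-)$ and $\hom(-,Y\oplus Y')$ are constant on $\mathcal Z$, and
- $\dim\mathcal Z\ge j+3$.

This is possible because the three functions are constructible and take finitely many values.

Take $X\in\mathcal Z$. A tangent vector to $\mathcal Z$ at $X$ is a derivation $\eta:\Lambda\to\operatorname{End}_K(X)$. The inner derivations form a space of dimension $d^2-\hom(X,X)=j$. Therefore the image of the tangent space in $\operatorname{Ext}^1(X,X)$ contains a three-dimensional subspace $\Xi$. (This is Voigt's argument; see [11].)

The class of $\eta$ is represented by the first order deformation
$$0\to\epsilon X\to X\otimes K[\epsilon]\to X\to0,\qquad \epsilon^2=0,$$
in which $\lambda$ acts by $\lambda+\epsilon\eta(\lambda)$. The spaces $\operatorname{Hom}(Y,-)$ and $\operatorname{Hom}(-,Y\oplus Y')$ are kernels of matrices of constant rank on the reduced variety $\mathcal Z$. They thus form vector bundles, and each $g$ and each $f$ extends to a local section. Restricting these sections to the tangent vector gives $\Lambda\otimes K[\epsilon]$-linear maps
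$$Y\otimes K[\epsilon]\to X\otimes K[\epsilon]\qquad\text{and}\qquad X\otimes K[\epsilon]\to(Y\oplus Y')\otimes K[\epsilon]$$
that reduce to $g$ and $f$. The first, restricted to $Y$, lifts $g$. The $\epsilon$-coefficient of the second extends $f$ from $\epsilon X$. This proves (b). ∎

*Proof of Theorem 5.1.* Apply Lemma 5.2 with $Y'=\bigoplus_l\operatorname{Hom}_K(\Lambda/J^l,K)$, where $l$ runs up to the Loewy length of $\Lambda$. Let $\eta_1,\eta_2,\eta_3$ represent a basis $\xi_1,\xi_2,\xi_3$ of $\Xi$. By (b), the sequence (5.1) stays exact under $\operatorname{Hom}(Y,-)$ and under $\operatorname{Hom}(-,Y')$.

(2) The space $\operatorname{Hom}_\Lambda(L,\operatorname{Hom}_K(\Lambda/J^l,K))$ is dual to $L/J^lL$. So (5.1) stays exact modulo every power of $J$. Hence $\mathbb S(EU)=\mathbb S(X^{2\dim U})$, which depends only on $\dim U$.

(3) Being exact, $EH$ is isomorphic to $EH\Gamma\otimes_\Gamma-$. Therefore
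$$\hom_\Lambda(EHM,L)=\hom_\Gamma\bigl(M,\operatorname{Hom}_\Lambda(EH\Gamma,L)\bigr)$$
for every $\Lambda$-module $L$, and likewise for $N$.

(1) Necessity follows from exactness. For sufficiency, we construct a functor $G$ that recovers $U$ from $EU$. For a $\Lambda$-module $L$, put
$$B(L)=\operatorname{Hom}(X,L)/\operatorname{Hom}(Y,L)\pi,\qquad A(L)=\operatorname{Ker}\bigl(\Xi\otimes B(L)\to\operatorname{Ext}^1(X,L)\bigr).$$
The last map sends $\xi\otimes f$ to $f_*\xi$. It is well defined because $\pi_*\xi=0$. The inclusion $A(L)\subseteq\Xi\otimes B(L)=B(L)^3$ defines a $3$-Kronecker module $GL$, functorially in $L$.

*Claim: $GEU\cong(U,U;1,x,y)$.*

For $u\in U$, let $\iota_u:X\to X\otimes U$ be the map $z\mapsto z\otimes u$. By (a), every map $X\to X\otimes U$ is uniquely of the form $\iota_u+g\pi$, with $g:Y\to X\otimes U$. Consider the connecting map of (5.1),
$$\partial:\operatorname{Hom}(X,X\otimes U)\to\operatorname{Ext}^1(X,X)\otimes U.$$
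It kills $g\pi$ by (b), and it sends $\iota_u$ to
$$\alpha(u)=\xi_1\otimes u+\xi_2\otimes xu+\xi_3\otimes yu.$$
Since $\alpha$ is injective, $\operatorname{Ker}\partial$ consists exactly of the maps $g\pi$.

Every $g$ lifts to $EU$. Consequently, modulo $\operatorname{Hom}(Y,EU)\pi$, every map $X\to EU$ lands in the submodule $X\otimes U$, and then is congruent to some $\iota_u$. For $u\neq0$, the map $\iota_u$ is injective, so it does not factor through $\pi$. This identifies $B(EU)$ with $U$.

The kernel of $\operatorname{Ext}^1(X,X\otimes U)\to\operatorname{Ext}^1(X,EU)$ is $\operatorname{Im}\partial=\alpha(U)$. Hence $A(EU)=\alpha(U)$, and the claim follows. We also see that
$$\hom(Y,EU)=2\hom(Y,X)\dim U\qquad\text{and}\qquad\hom(X,EU)=\hom(Y,EU)+\dim U$$
depend only on $\dim U$.

Now suppose $EHM\le_{\deg}EHN$, and choose an exact sequence
$$0\to Z\to Z\oplus EHM\to EHN\to0.$$
By the dimension formulas, it stays exact under $\operatorname{Hom}(X,-)$ and under $\operatorname{Hom}(Y,-)$. Composition with $\pi$ embeds the second of these functors in the first, so the sequence also stays exact under $B$. Moreover, $\operatorname{Ext}^1(X,Z)\to\operatorname{Ext}^1(X,Z\oplus EHM)$ is injective.

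Suppose an element of $A(Z\oplus EHM)$ maps to zero in $A(EHN)$. It comes from $\Xi\otimes B(Z)$, and by the injectivity just noted its preimage lies in $A(Z)$. Thus $G$ produces an exact sequence
$$0\to GZ\to GZ\oplus HM\to HN.$$
Lemma 3.3 now gives $M\le_{\deg}N$. ∎

*Proof of Theorem B, parts (1) and (2).* Apply $EH$ to the modules of Theorem A. The data $X,\eta_1,\eta_2,\eta_3$ depend only on $\Lambda$. So the modules $EHM$ and $EHN_y$ have dimension $O(s^2)$, can be written down in polynomial time, and have matrices that are affine-linear in $y$. Theorem 5.1 and Observation 3.1 give (1).

For (2), use the map $\Phi$ of Example 4.4. The argument there applies unchanged to the plane of modules $EHN_y$. It gives the degree bound $2^s$ for a module of dimension $d$ with $s\le d=O(s^2)$. ∎

### 5.B. A tame example and proof of Theorem B, part (3)

Let $\Lambda$ be given by the quiver
$$1\rightrightarrows2\rightrightarrows3\rightrightarrows4,$$
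with arrows $a_i,b_i:i\to i+1$, and the relations
$$a_{i+1}b_i=0=b_{i+1}a_i\quad(i=1,2),\qquad a_3a_2a_1=b_3b_2b_1.$$
This algebra is one vertex longer than the one in Carlson's example. It is special biserial, and hence tame [18].

We use the following indecomposable modules:

- the simple module $S_1$;
- the projective module $P=\Lambda e_1$, which has dimension vector $(1,2,2,1)$ and a simple socle spanned by $a_3a_2a_1$;
- the preinjective Kronecker module $I_k$ of dimension vector $(k+1,k,0,0)$;
- for $\lambda\in K^*$, the module $R_i(\lambda)$ with $K$ at the vertices $i$ and $i+1$, and with $a_i=1$, $b_i=\lambda$.

We define $R_i(A)$ in the same way for an invertible matrix $A$.

**Proposition 5.3.** *Let $n\ge1$ and $k\ge0$. Let $\lambda_1,\dots,\lambda_{n+k}\in K^*$ be distinct, and let $c\in K^*$. Then $M=P^n\oplus I_k$ degenerates to*
$$N=S_1\oplus\bigoplus_{j=1}^{n+k}R_1(\lambda_j)\ \oplus\ R_2(1)^n\oplus R_3(1)^{n-1}\oplus R_3(c^{-1})$$
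*if and only if some $n$ of the $\lambda_j$ have product $c$.*

*Proof.* *Sufficiency.* Suppose $\lambda_1\cdots\lambda_n=c$.

Let $\Delta'=\operatorname{diag}(\lambda_{n+1},\dots,\lambda_{n+k})$, and let $\mathbf 1$ be the column of ones. Consider the $k\times(k+1)$ matrices $a_1=(1\mid0)$ and $b_1=(\Delta'\mid\mathbf 1)$. All their nontrivial linear combinations are surjective. By Kronecker's classification they represent $I_k$. So $I_k$ has a submodule $\bigoplus_{j>n}R_1(\lambda_j)$ with quotient $S_1$, and it degenerates to the direct sum of these two.

Next let $A=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$. Sourour's theorem [17] says that a nonscalar invertible matrix is a product of two matrices with arbitrarily prescribed eigenvalues, provided the product of all these eigenvalues is its determinant. So $A^{-1}=CB$, where $B$ is unipotent and $C$ has eigenvalues $1,\dots,1,c^{-1}$. For $n=1$ this is trivial.

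For $t\in K$, define a representation on the spaces $K^n,\ K^n\oplus K^n,\ K^n\oplus K^n,\ K^n$ by
$$
a_1=\begin{pmatrix}1\\0\end{pmatrix},\qquad a_2=\begin{pmatrix}-t&1\\0&0\end{pmatrix},\qquad a_3=\begin{pmatrix}-t&1\end{pmatrix},
$$
$$
b_1=\begin{pmatrix}A\\tA\end{pmatrix},\qquad b_2=\begin{pmatrix}0&B\\0&tB\end{pmatrix},\qquad b_3=\begin{pmatrix}0&C\end{pmatrix}.
$$
The zero relations hold, and both paths of length three act as $t^2$. For $t\ne0$, the natural map from $P^n$ to this module is injective on the socle, and hence is an isomorphism by dimension. For $t=0$, the module is $R_1(A)\oplus R_2(B)\oplus R_3(C)$. Triangularizing $B$ and $C$, we degenerate further to the sum of the $R_i(\lambda)$ given by the eigenvalues. Together with the degeneration of $I_k$, this proves $M\le_{\deg}N$.

*Necessity.* Suppose $M\le_{\deg}N$. Take $L$ as in Observation 3.1, and put $L_i=e_iL$.

On both $M$ and $N$, the arrows $a_1,b_1$ have rank $n+k$ and the other arrows have rank $n$. So on $L$ the kernel and image of each arrow are direct summands over $R$, and their formation commutes with reduction modulo $\tau$. Comparing ranks and using the zero relations, we obtain
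$$\operatorname{Ker}b_{i+1}=\operatorname{Im}a_i,\qquad\operatorname{Ker}a_{i+1}=\operatorname{Im}b_i\qquad(i=1,2).$$

For $i=2,3$, write $L_i=L_i'\oplus L_i''$ with $L_i'=\operatorname{Im}a_{i-1}$. On $N$, the arrows $a_{i-1}$ and $b_{i-1}$ have the same image. So $L_i''$ is a complement to $\operatorname{Im}b_{i-1}$ as well. Thus $\operatorname{Im}b_1$ and $\operatorname{Im}b_2$ are the graphs of $R$-linear maps $\varphi:L_2'\to L_2''$ and $\psi:L_3'\to L_3''$. The arrows therefore have the block forms
$$
a_1=\begin{pmatrix}\alpha_1\\0\end{pmatrix},\qquad a_2=\begin{pmatrix}-\alpha_2\varphi&\alpha_2\\0&0\end{pmatrix},\qquad a_3=\begin{pmatrix}-\alpha_3\psi&\alpha_3\end{pmatrix},
$$
$$
b_1=\begin{pmatrix}\beta_1\\ \varphi\beta_1\end{pmatrix},\qquad b_2=\begin{pmatrix}0&\beta_2\\0&\psi\beta_2\end{pmatrix},\qquad b_3=\begin{pmatrix}0&\beta_3\end{pmatrix}.
$$
Here $\alpha_1,\beta_1:L_1\to L_2'$ are surjective, while $\alpha_2,\beta_2:L_2''\to L_3'$ and $\alpha_3,\beta_3:L_3''\to L_4$ are isomorphisms. From the form of $N$ we read off, modulo $\tau$,
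$$\beta_1\equiv\Delta\alpha_1,\qquad\beta_2\equiv\alpha_2,\qquad\det(\beta_3^{-1}\alpha_3)\equiv c,$$
where $\Delta$ is an operator on $L_2'/\tau L_2'$ with eigenvalues $\lambda_1,\dots,\lambda_{n+k}$.

The commutativity relation says that
$$\alpha_3\psi\alpha_2\varphi\alpha_1=\beta_3\psi\beta_2\varphi\beta_1.$$
Over $F$ this map has rank $n$, as it does on $M$. Hence $\psi$ is invertible over $F$, and $\mathcal L=\varphi(L_2')$ is a free $R$-module of rank $n$. Put
$$\vartheta=\beta_2^{-1}\psi^{-1}\beta_3^{-1}\alpha_3\psi\alpha_2.$$
Then $\varphi\beta_1=\vartheta\varphi\alpha_1$. Since $\alpha_1$ and $\beta_1$ are surjective, $\vartheta\mathcal L=\mathcal L$. The factor $\psi$ cancels from the determinant, so
$$\det\vartheta=\det(\beta_2^{-1}\alpha_2)\det(\beta_3^{-1}\alpha_3)\equiv c.$$

Modulo $\tau$, the map $\varphi$ induces a surjection $L_2'/\tau L_2'\to\mathcal L/\tau\mathcal L$ that intertwines $\Delta$ with the reduction of $\vartheta$. The eigenvalues of this reduction are therefore $n$ of the $\lambda_j$, and their product is $c$. ∎

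*Proof of Theorem B, part (3).* Exact cover by $3$-sets is NP-complete [12]. An instance consists of a set with $3n$ elements and $n+k$ distinct three-element subsets, and it asks whether $n$ of these subsets partition the set.

Label the elements by the first $3n$ primes. Let $\lambda_j$ be the product of the labels in the $j$-th subset, and let $c$ be the product of all labels. These integers have polynomially many digits, and in characteristic zero the $\lambda_j$ are distinct elements of $K^*$. By unique factorization, an exact cover exists precisely when $n$ of the $\lambda_j$ have product $c$. Proposition 5.3 completes the reduction. ∎
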